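# Invariant expectations for $G$-SDEs: a short proof by one coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Zhao and H. Zhao proved a Harris theorem for sublinear Markov semigroups. They deduced that a weakly dissipative, locally elliptic $G$-SDE converges exponentially to a unique invariant sublinear expectation. Their proof uses measurable selection, Krylov–Safonov theory, viscosity solutions and two parabolic Harnack inequalities. We prove both theorems using only the basic theory of SDEs, Itô's formula and Girsanov's theorem. A single coupling lemma gives local mixing, smoothing of Borel data and the semigroup law. The proof also covers locally Lipschitz drifts of superlinear growth, a case they left open.

## 1. Results

### 1.1. The abstract theorem

Let $\mathcal X$ be a measurable space and $V:\mathcal X\to[0,\infty)$ a measurable function. Let $\mathcal B_V$ be the space of measurable $\varphi$ with $\sup|\varphi|/(1+V)<\infty$.

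A *sublinear expectation* is a map $\mathcal E:\mathcal B_V\to\mathbb R$ that is monotone, subadditive, positively homogeneous and preserves constants. In particular $\mathcal E[V]<\infty$. These axioms imply
$$\mathcal E[\varphi+k]=\mathcal E[\varphi]+k\quad(k\in\mathbb R),\qquad |\mathcal E[\varphi]-\mathcal E[\psi]|\le\mathcal E[|\varphi-\psi|].$$
A *sublinear Markov semigroup* is a semigroup $(T_t)_{t\ge0}$ on $\mathcal B_V$, with $T_0=I$, such that each $\varphi\mapsto T_t\varphi(x)$ is a sublinear expectation. We call $\mathcal E$ *invariant* if $\mathcal E\circ T_t=\mathcal E$ for all $t$. For $\beta>0$ put
$$w=1+\beta V,\qquad [\varphi]_\beta=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{w(x)+w(y)}.$$

The Lyapunov condition is that, for some $a>0$, $\gamma\in(0,1)$ and $K,\Gamma\ge 0$,
$$T_aV\le\gamma V+K,\qquad T_rV\le\Gamma(1+V)\quad(0\le r\le a).\tag{L}$$
Iterating gives
$$T_tV\le\Gamma(1+V)+K/(1-\gamma)\qquad(t\ge0).\tag{1}$$

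Fix $R>2K/(1-\gamma)$. We consider two local conditions, each with a constant $\vartheta\in[0,1)$.

- **(LO)** There is a set $\mathfrak Q\subset[0,\infty)\times\mathcal X$, on which $V(x)$ is bounded, such that $\operatorname{osc}_{\{V\le R\}}T_a\varphi\le\vartheta\operatorname{osc}_{(t,x)\in\mathfrak Q}T_t\varphi(x)$ for all $\varphi\in\mathcal B_V$. Put $L=\sup_{\mathfrak Q}T_tV(x)$, which is finite by (1).
- **(D)** $\operatorname{osc}_{\{V\le R\}}T_a\varphi\le\vartheta\operatorname{osc}\varphi$ for all bounded measurable $\varphi$.

Condition (LO) is the hypothesis of [1], with fewer restrictions on $\mathfrak Q$. It implies (D).

**Theorem A.** *Assume (L) and either (LO) or (D). Put $q_{\rm in}=\vartheta(1+\beta L)$ in the first case and $q_{\rm in}=\vartheta+\beta K$ in the second. Take any $\beta>0$ with $q_{\rm in}<1$, and set*
$$q_{\rm out}=\frac{2+\beta(\gamma R+2K)}{2+\beta R},\qquad q=\max(q_{\rm in},q_{\rm out})<1.$$
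*Then $[T_a\varphi]_\beta\le q[\varphi]_\beta$ for all $\varphi\in\mathcal B_V$. There is a unique invariant sublinear expectation $\mathcal E_\infty$, and for some constant $C$,*
$$|T_t\varphi(x)-\mathcal E_\infty[\varphi]|\le Cq^{t/a}\,w(x)\,[\varphi]_\beta\qquad(t\ge0,\ x\in\mathcal X,\ \varphi\in\mathcal B_V).\tag{2}$$

This contains Theorem 4.2 of [1], with the same constant $q$, and Corollary 4.10 of [1].

### 1.2. The theorem for $G$-SDEs

Let $\mathcal Q$ be a nonempty compact set of positive semidefinite $m\times m$ matrices. Let $\mathcal P_{\mathcal Q}$ be the set of laws on $C_0(\mathbb R_+;\mathbb R^m)$ under which the coordinate process $B$ is a martingale with $d\langle B\rangle_u=Q_u\,du$ and $Q_u\in\mathcal Q$. Consider the equation in $\mathbb R^d$
$$dX=b(X)\,du+\sum_{i,j}h_{ij}(X)\,d\langle B^i,B^j\rangle+\sigma(X)\,dB.\tag{3}$$
As in [1], define
$$T_t\varphi(x)=\sup_{P\in\mathcal P_{\mathcal Q}}\mathbb E^P\varphi(X^x_t),$$
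where $X^x$ is the solution under $P$ started from $x$. Write
$$b_Q=b+\sum_{i,j}Q^{ij}h_{ij},\qquad A_Q=\sigma Q\sigma^{\mathsf T},\qquad V(x)=|x|^2,$$
so that (3) reads $dX=b_{Q_u}(X)\,du+\sigma(X)\,dB$. Assume:

- **(H1)** $b,h_{ij},\sigma$ are locally Lipschitz, and $\sigma$ has at most linear growth.
- **(H2)** For some $c>0$ and $C_0\ge0$, we have $2\langle x,b_Q(x)\rangle+\operatorname{tr}A_Q(x)\le-c|x|^2+C_0$ for all $x$ and all $Q\in\mathcal Q$.
- **(H3)** For each ball there is $\lambda>0$ such that $A_Q\ge\lambda I$ on that ball for all $Q\in\mathcal Q$.

**Theorem B.** *Under (H1)–(H3), $(T_t)$ is a sublinear Markov semigroup on $\mathcal B_V$, and $T_t\varphi$ is continuous for $t>0$ and $\varphi\in\mathcal B_V$. Conditions (L) and (D) hold for every $a>0$. Hence there is a unique invariant sublinear expectation $\mathcal E_\infty$, and (2) holds. In particular, there are $C,\rho>0$ such that for all bounded Borel $\varphi$,*
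$$|T_t\varphi(x)-\mathcal E_\infty[\varphi]|\le Ce^{-\rho t}(1+|x|^2)\operatorname{osc}\varphi\qquad(t\ge0,\ x\in\mathbb R^d).$$

This contains Theorems 7.9 and 8.11 of [1]. Those theorems also assume that the coefficients are globally Lipschitz and that $\mathcal Q$ is convex and uniformly positive definite. Theorem B allows drifts such as $b(x)=x-|x|^2x$. The introduction of [1] anticipates this extension but does not prove it.

### 1.3. Earlier work and what is new

Invariant expectations were constructed by Hu, Li, Wang and Zheng [3] under strong dissipativity, and by Zhao and Zhao [2] for additive noise under weak dissipativity. The only proof I know for multiplicative noise under (H2) and (H3) is that of [1]. The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Continuity of $T_t\varphi$ for Borel $\varphi$ | Stopped dynamic programming, Krylov–Safonov hitting estimate | Lemma 1 |
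| Local mixing | Viscosity solutions of two Bellman equations, two Harnack inequalities, Harnack chains | Lemma 1 |
| Semigroup law | Universal solution map, analytic sets, the selection theory of Nutz–van Handel [4] | Lemma 1 and rounding to a lattice |
| Invariant expectation | Fixed point in the complete metric space of expectations built in [2] | A limit of real numbers |

The main simplification is in Theorem B, and it comes from reversing the order of the argument. Lemma 1 needs no dynamic programming. It shows that a small displacement of the state at an intermediate time hardly changes the optimal value, even for Borel payoffs. We may therefore round that state to a lattice, where conditioning and pasting are elementary. To my knowledge, this route and the extension to superlinear drifts are new.

Several ingredients are known.

- The seminorm and the two-case estimate in Theorem A are due to Hairer and Mattingly [5]. I follow them, as [1] does, and claim no new idea for that estimate. For linear semigroups, (D) is the usual local coupling condition; see [6].
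- Coupling by change of measure goes back to Arnaudon, Thalmaier and Wang [7]. Zhang [8] used an attracting drift of constant size to prove the strong Feller property of ordinary SDEs.
- Song [9] used a singular attracting drift to obtain gradient estimates for $G$-SDEs with $h=0$ and bounded, uniformly elliptic $\sigma$.
- The principle of matching each admissible law from $x$ with some admissible law from $y$ appears in [2].
- Countable partitions are the classical route to dynamic programming for continuous payoffs [10].

The Hölder estimates and Bellman equations that serve as intermediate results in [1] are neither needed nor reproved. No result of [1]–[10] is used below.

## 2. Proof of Theorem A

The inequality $[\varphi]_\beta\le r$ says exactly that $\sup(\varphi-rw)\le\inf(\varphi+rw)$. Any number $k$ between the two sides satisfies
$$|\varphi-k|\le rw.\tag{4}$$

**Contraction.** By (4), translation and scaling, it suffices to prove $[T_a\varphi]_\beta\le q$ when $|\varphi|\le w$. Fix $x,y$, and put $S=V(x)+V(y)$ and $\Delta=|T_a\varphi(x)-T_a\varphi(y)|$. We must show that $\Delta\le q(2+\beta S)$.

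If $S\ge R$, then (L) gives
$$\Delta\le2+\beta(\gamma S+2K)\le q_{\rm out}(2+\beta S).$$
The second inequality is an equality at $S=R$, and it persists for larger $S$ because $\gamma\le q_{\rm out}$.

If $S<R$, then $x,y\in\{V\le R\}$. Under (LO) we get $\Delta\le2\vartheta(1+\beta L)\le2q$. Under (D), let $\psi$ be $\varphi$ truncated at $\pm1$. Then $|\varphi-\psi|\le\beta V$, so
$$\Delta\le|T_a\psi(x)-T_a\psi(y)|+\beta(\gamma S+2K)\le2(\vartheta+\beta K)+\gamma\beta S\le q(2+\beta S).$$

**Convergence.** By (1) there is $\Lambda$ with $T_tw\le\Lambda w$ for all $t$. Let $[\varphi]_\beta\le1$. By the contraction and (4), there are numbers $k_n$ with $|T_{na}\varphi-k_n|\le q^nw$. Applying $T_{t-na}$ gives
$$|T_t\varphi-k_n|\le\Lambda q^nw\qquad(t\ge na).$$
Hence $T_t\varphi(x)$ is Cauchy as $t\to\infty$. Its limit equals $\lim k_n$, so it does not depend on $x$. Call it $\mathcal E_\infty[\varphi]$. The same bound gives
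$$|T_t\varphi-\mathcal E_\infty[\varphi]|\le2\Lambda q^{\lfloor t/a\rfloor}w,$$
and scaling gives (2) on all of $\mathcal B_V$.

As a pointwise limit of sublinear expectations, $\mathcal E_\infty$ is a sublinear expectation. It is invariant because
$$\mathcal E_\infty[T_s\varphi]=\lim_{t\to\infty}T_{t+s}\varphi(x)=\mathcal E_\infty[\varphi].$$
If $\mathcal E$ is also invariant, then $\mathcal E[\varphi]=\mathcal E[T_t\varphi]\to\mathcal E_\infty[\varphi]$, by (2) and $\mathcal E[w]<\infty$. ∎

## 3. Preliminaries on SDEs

We use the following textbook facts ([11, Chapters II and V], [12, Chapter VIII]).

- An SDE with locally Lipschitz coefficients on an open set, driven by continuous semimartingales, has a pathwise unique solution until it leaves every compact subset. A non-exploding solution in $\mathbb R^d$ is the limit in probability of its Euler approximations.
- Stochastic integrals and brackets are preserved by an absolutely continuous change of measure.
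- (Girsanov.) Let $B,M$ be continuous local martingales starting at $0$, with $\langle M\rangle_\infty$ bounded. Then $D=\exp(-M_\infty-\frac12\langle M\rangle_\infty)$ has mean one. Under $D\cdot P$, the process $B+\langle B,M\rangle$ is a local martingale with bracket $\langle B\rangle$.

A *model* $(P,B)$ is a filtered probability space satisfying the usual conditions, together with a continuous martingale $B$ such that $B_0=0$ and $d\langle B\rangle_u=Q_u\,du$ for a progressive $\mathcal Q$-valued process $(Q_u)$. Since $\mathcal Q$ is bounded, any local martingale with such a bracket is a martingale.

Suppose that $X$ solves (3) in a model from time $t$ on, with $X_t=\xi\in L^2(\mathcal F_t)$. By Itô's formula, the drift of $|X|^2$ is the left side of (H2). Localisation and Fatou's lemma show that $X$ does not explode and that
$$\mathbb E|X_\tau|^2\le\mathbb E|\xi|^2+C_0s\qquad\text{for stopping times }t\le\tau\le t+s.\tag{5}$$

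Each $P\in\mathcal P_{\mathcal Q}$ gives a model after augmenting the filtration. Conversely, in any model the law of $B$ lies in $\mathcal P_{\mathcal Q}$, and it determines the law of $X^x$ through the Euler approximations. Therefore
$$T_t\varphi(x)=\sup_{\text{models}}\mathbb E\,\varphi(X_t^x).\tag{6}$$

Let $W=(1+V)^2$. By (H2), the drift of $W(X)$ is at most $2C_0(1+|X|^2)+4X^{\mathsf T}A_{Q_u}(X)X$. By (H1), this is at most $C_1W(X)$ for a constant $C_1$. Itô's formula for $e^{ct}V(X_t)$ and $e^{-C_1t}W(X_t)$ now gives
$$T_tV\le e^{-ct}V+C_0/c,\qquad T_tW\le e^{C_1t}W.\tag{7}$$

## 4. The coupling lemma

Call $(\tilde P,\tilde B)$ a *$t$-variant* of a model $(P,B)$ if it is a model on the same filtered space, $\tilde P$ is equivalent to $P$, and $\tilde B=B$ on $[0,t]$. The solution $X^x$ on $[0,t]$ is then the same in both models.

**Lemma 1.** *For $s,R>0$ there is a nondecreasing function $\omega:[0,\infty)\to[0,1)$, with $\omega(0+)=0$, that has the following property.*

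*Take any model, any $t\ge0$, and $\mathcal F_t$-measurable $\xi,\eta$ with $\mathbb E|\xi|^2,\mathbb E|\eta|^2\le R$. Let $X$ solve (3) with $X_t=\xi$. Then for every Borel $f:\mathbb R^d\to[0,1]$,*
$$\mathbb Ef(X_{t+s})\le\sup\tilde{\mathbb E}f(Y_{t+s})+\omega(\mathbb E|\xi-\eta|).$$
*The supremum is over $t$-variants, and $Y$ solves (3) in the variant with $Y_t=\eta$.*

*Proof.* We push $Y$ towards $X$ at a large constant speed, and then absorb the push into the noise. Put $\delta=\mathbb E|\xi-\eta|\le2\sqrt R$. Fix $p\in(0,1)$, and choose $N$ so large that
$$\frac{2\sqrt R}{Ns}+\frac{2\sqrt R}{N}+\frac{R+C_0s}{N^2}\le1-p.\tag{8}$$
Let $O=\{(x,y):|x|<N,\ 0<|x-y|<N\}$ and
$$\kappa=N+\sup_{(x,y)\in O,\ Q\in\mathcal Q}\left(|b_Q(x)-b_Q(y)|+\frac{\|(\sigma(x)-\sigma(y))Q^{1/2}\|_{\rm HS}^2}{2|x-y|}\right).$$
This is finite by (H1).

**Step 1: the processes meet with probability at least $p$.** Start from $Y_t=\eta$ and solve
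$$dY=b_{Q_u}(Y)\,du+\sigma(Y)\,dB+\kappa e\,du,\qquad e=\frac{X-Y}{|X-Y|},$$
up to the time
$$\tau=(t+s)\wedge\inf\{u\ge t:(X_u,Y_u)\notin O\}.$$
The coefficients of the pair $(X,Y)$ are locally Lipschitz and bounded on $O$. So $Y$ exists on $[t,\tau)$ and extends continuously to $\tau$. After $\tau$, let $Y$ solve (3). On the event $H=\{X_\tau=Y_\tau\}$, pathwise uniqueness gives $X_{t+s}=Y_{t+s}$.

By Itô's formula and the choice of $\kappa$, on $[t,\tau)$ we have
$$d|X-Y|\le-N\,du+e^{\mathsf T}(\sigma(X)-\sigma(Y))\,dB.$$
The stochastic integrand is bounded there, so
$$\mathbb E|X_\tau-Y_\tau|+N\,\mathbb E(\tau-t)\le\delta.\tag{9}$$
Outside $H$, we have $\tau-t=s$, or $|X_\tau-Y_\tau|\ge N$, or $|X_\tau|\ge N$. By Markov's inequality, (9) and (5), the probabilities of these three events are bounded by the three terms in (8). Hence $P(H)\ge p$.

**Step 2: absorbing the push.** Let $\lambda$ be the constant in (H3) for the ball of radius $2N$. Define the bounded progressive process
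$$\theta_u=\kappa\,\sigma(Y_u)^{\mathsf T}A_{Q_u}(Y_u)^{-1}e_u\quad(t\le u<\tau),\qquad\theta_u=0\quad\text{otherwise}.$$
On $[t,\tau)$ it satisfies $\sigma(Y_u)Q_u\theta_u=\kappa e_u$ and $\theta_u^{\mathsf T}Q_u\theta_u\le\kappa^2/\lambda$. Put
$$M=\int_0^\cdot\theta^{\mathsf T}dB,\qquad D=\exp\left(-M_\infty-\tfrac12\langle M\rangle_\infty\right),\qquad\tilde P=D\cdot P,\qquad\tilde B=B+\int_0^\cdot Q_u\theta_u\,du.$$
By Girsanov's theorem, $\tilde B$ is a $\tilde P$-martingale with the same bracket as $B$. Thus $(\tilde P,\tilde B)$ is a $t$-variant, and $Y$ solves (3) in it.

By (9), $\mathbb E\langle M\rangle_\infty\le\kappa^2\delta/(\lambda N)$. Since $\delta\le2\sqrt R$,
$$\mathbb E|\log D|\le(\mathbb E\langle M\rangle_\infty)^{1/2}+\tfrac12\mathbb E\langle M\rangle_\infty\le C_p\sqrt\delta.$$
Here $C_p$ depends only on $p,s,R$, the coefficients and $\mathcal Q$.

**Step 3: comparison.** Let $\mu=\mathbf 1_H\exp(-|\log D|)$. Then $\mu\le\min(1,D)$, and $\mu=0$ wherever $X_{t+s}\ne Y_{t+s}$. Hence
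$$f(X_{t+s})-Df(Y_{t+s})\le(1-\mu)f(X_{t+s})\le1-\mu.$$
Jensen's inequality under $P(\,\cdot\mid H)$ gives $\mathbb E\mu\ge p\exp(-C_p\sqrt\delta/p)$. Taking expectations, we obtain the required inequality with
$$\omega(\delta)=\inf_{0<p<1}\left(1-p\exp(-C_p\sqrt\delta/p)\right).$$
This function is nondecreasing and takes values in $[0,1)$. Also $\omega(0+)\le1-p$ for every $p$, so $\omega(0+)=0$. ∎

## 5. Proof of Theorem B

### Step 1: continuity and local mixing

Apply Lemma 1 with $t=0$, $\xi=x$ and $\eta=y$. Take the supremum over models using (6), then exchange $x$ and $y$. After rescaling $f$, we get for every bounded Borel $\varphi$
$$|T_s\varphi(x)-T_s\varphi(y)|\le\omega(|x-y|)\operatorname{osc}\varphi\qquad(|x|^2,|y|^2\le R).$$
Since $\omega(0+)=0$ and $R$ is arbitrary, $T_s\varphi$ is continuous for $s>0$. Taking $s=a$ gives (D) for every $a,R>0$, with $\vartheta=\omega(2\sqrt R)<1$.

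### Step 2: the semigroup law for bounded data

Fix $x$, times $s,t>0$, and a Borel function $f:\mathbb R^d\to[0,1]$. Put $g=T_sf$. Let $\pi_n$ round each coordinate down to $n^{-1}\mathbb Z$.

In any model, let $Z$ be the solution restarted at time $t$ from $Z_t=\pi_n(X^x_t)$. Set
$$U_n=\sup_{\text{models}}\mathbb Ef(Z_{t+s}).$$
We compute $\lim U_n$ in two ways.

By (5), the second moments of $X^x_t$ and $Z_t$ are bounded by some $R$ that does not depend on $n$ or on the model. Apply Lemma 1 with $(\xi,\eta)=(X^x_t,Z_t)$, and again with $(\xi,\eta)=(Z_t,X^x_t)$. A $t$-variant leaves $X_t^x$ and $Z_t$ unchanged, so
$$|U_n-T_{t+s}f(x)|\le\omega(\sqrt d/n)\longrightarrow0.\tag{10}$$

Next we claim that
$$U_n=T_t(g\circ\pi_n)(x).\tag{11}$$
Fix a model. For $z\in n^{-1}\mathbb Z^d$, put $\Omega_z=\{\pi_n(X^x_t)=z\}\in\mathcal F_t$.

*Upper bound.* Suppose $P(\Omega_z)>0$. Under $P(\,\cdot\mid\Omega_z)$, the process $B_{t+\cdot}-B_t$ with the shifted filtration is a model, and $Z_{t+\cdot}$ is its solution from $z$. So $\mathbb E[f(Z_{t+s})\mid\Omega_z]\le g(z)$ by (6). Summing over $z$ and taking the supremum over models proves "$\le$" in (11).

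*Lower bound.* Let $\varepsilon>0$. For each of the countably many $z$, choose $P_z\in\mathcal P_{\mathcal Q}$ with $\mathbb E^{P_z}f(X^z_s)\ge g(z)-\varepsilon$. On a product space, take processes $B^z$ with laws $P_z$, independent of each other and of the given model. Put
$$B'_u=B_{u\wedge t}+\sum_z\mathbf 1_{\Omega_z}B^z_{(u-t)^+}.$$
Use the augmented filtration generated by $\mathcal F_{u\wedge t}$ and all $B^z_v$ with $v\le(u-t)^+$. By independence, $B'$ is a martingale. Its bracket density is that of $B$ before $t$, and that of $B^z$ on $\Omega_z$ after $t$. So it is a model.

In this model $X^x_t$ is unchanged. On $\Omega_z$, the process $Z_{t+\cdot}$ is the solution from $z$ driven by $B^z$. Therefore
$$U_n\ge\sum_zP(\Omega_z)(g(z)-\varepsilon)=\mathbb E\,g(\pi_n(X^x_t))-\varepsilon.$$
Taking the supremum over models and letting $\varepsilon\to0$ proves (11).

Finally, for every $k>0$, Markov's inequality gives
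$$|T_t(g\circ\pi_n)(x)-T_tg(x)|\le\sup_{|y|\le k}|g(\pi_n(y))-g(y)|+T_tV(x)/k^2.$$
The function $g$ is continuous by Step 1. Letting $n\to\infty$ and then $k\to\infty$ shows that $U_n\to T_tg(x)$. Together with (10), this gives $T_{t+s}f=T_tT_sf$. Translation and scaling extend the identity to all bounded Borel functions.

### Step 3: unbounded data and conclusion

Let $\varphi\in\mathcal B_V$. By scaling, assume $|\varphi|\le1+V$. Let $\varphi_n$ be $\varphi$ truncated at $\pm n$. Then $|\varphi-\varphi_n|\le\varphi^2/n\le W/n$, so (7) gives
$$|T_s\varphi-T_s\varphi_n|\le e^{C_1s}W/n.\tag{12}$$
For $s>0$, the function $T_s\varphi$ is thus a locally uniform limit of continuous functions. It lies in $\mathcal B_V$ because $|T_s\varphi|\le1+T_sV$.

By (12) and (7), both $|T_{t+s}\varphi-T_{t+s}\varphi_n|$ and $|T_tT_s\varphi-T_tT_s\varphi_n|$ are at most $e^{C_1(t+s)}W/n$. So the semigroup law passes from $\varphi_n$ to $\varphi$. Each map $\varphi\mapsto T_t\varphi(x)$ is a supremum of linear expectations. Hence $(T_t)$ is a sublinear Markov semigroup on $\mathcal B_V$.

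For any $a>0$, (7) gives (L) with $\gamma=e^{-ca}$ and $K=C_0/c$, and Step 1 gives (D). Theorem A now applies. The last estimate in Theorem B follows from (2), with $\rho=-a^{-1}\log q$, because $[\varphi]_\beta\le\frac12\operatorname{osc}\varphi$. ∎
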